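\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\curl}{\operatorname{curl}}

\title{Sharp failure of Carleson's theorem for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
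We exhibit a second order elliptic system with constant coefficients on $\TT^3$, arbitrarily close to the Laplacian, whose eigenfunction expansions attain the Rademacher--Menshov bound. Its Carleson operator and all its variational Carleson operators, truncated at height $\Lambda$, have $L^2$-norm comparable to $\log\Lambda$. We also give a condition on the principal symbol which forces almost everywhere divergence for systems with variable coefficients, on any domain and under any self-adjoint boundary conditions.
\end{abstract}

\keywords{Carleson operator, variational estimates, elliptic systems, eigenfunction expansions, Rademacher--Menshov theorem, Weyl multipliers}
\subjclass[2020]{Primary: 42C15; Secondary: 35P10, 42B08, 42B25}

\maketitle

\section{Introduction}

Carleson's theorem \cite{Car66} survives the passage to vector-valued functions remarkably well. Rubio de Francia \cite{RdF86} proved it in UMD lattices, and a proof for all UMD spaces has recently appeared \cite{UMD26}. Amenta, Lorist and Veraar \cite[Theorem 5.2]{ALV} extended the stronger variational estimate of \cite{OSTTW12} to Banach function spaces with UMD concavifications.

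In these results the functions are vector-valued but the frequency cut-offs are scalar. For a system of differential equations the natural cut-offs are the spectral projections
\[
E_\lambda:=\ind_{[-\lambda,\lambda]}(H),\qquad \lambda\ge0,
\]
of the underlying self-adjoint operator $H$. Whether $E_\lambda f\to f$ almost everywhere, for elliptic $H$ and $f\in L^2$, is a classical question; see the survey \cite{AIN76}. The general positive results, such as \cite{Mea82}, rest on the Rademacher--Menshov theorem. They lose a logarithm and use little more than orthogonality. One might expect to do better at least for constant coefficients, when the eigenfunctions are plane waves.

In this paper we show that for systems no improvement is possible. For $r\in[2,\infty]$ and $\Lambda\geq2$ define the truncated variational Carleson operator of $H$ by
\[
C_r^\Lambda f:=\sup_{J\geq0}\ \sup_{0\le\lambda_0<\dots<\lambda_J\le\Lambda}\Bigl(|E_{\lambda_0}f|^r+\sum_{j=1}^J|E_{\lambda_j}f-E_{\lambda_{j-1}}f|^r\Bigr)^{1/r},
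\]
with a maximum in place of the sum if $r=\infty$. Our example is
\begin{equation}\label{eq:A}
A:=-\Delta\, I+\kappa D_3\begin{pmatrix}0&1&-D_2\\ 1&0&D_1\\ -D_2&D_1&0\end{pmatrix},\qquad D_j:=-i\partial_j,
\end{equation}
where $\kappa\in(0,1]$ may be as small as we like. This operator is strongly elliptic and self-adjoint on $L^2(\TT^3;\CC^3)$.

\begin{thm}\label{thm:main}
Let $H=A$.
\begin{enumerate}[(i)]
\item For all $r\in[2,\infty]$ and $\Lambda\ge2$ we have $\|C_r^\Lambda\|_{L^2\to L^2}\eqsim\log\Lambda$.
\item Let $w\colon[0,\infty)\to[1,\infty)$ be nondecreasing. The estimate
\[
\Bigl\|\sup_{\lambda\geq0}|E_\lambda f|\Bigr\|_2^2\lesssim\sum_{n\in\ZZ^3}w(|n|)\,|\hat f(n)|^2
\]
holds for all $f$ if and only if $w(t)\gtrsim\log^2(2+t)$.
\item There is $f\in C(\TT^3;\CC^3)$ such that $\limsup_{\lambda\to\infty}|E_\lambda f(x)|=\infty$ for almost every $x$, although
\[
\sum_{n\in\ZZ^3}\log^\gamma(2+|n|)\,|\hat f(n)|^2<\infty\qquad\text{for all }\gamma<1.
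\]
\end{enumerate}
\end{thm}

The upper bounds in (i) and (ii) are those valid for every orthonormal system, so the content lies in the lower bounds. The main point of the proof is that on suitable planes of high frequencies, ordering by the eigenvalues of $A$ is the same as ordering by \emph{angle} (Lemma \ref{lem:transfer}). Hence $C^\Lambda_\infty$ contains a maximal directional Hilbert transform with polynomially many directions.

The eigenvalues can encode an angle because the principal symbol of $A$ has a multiple eigenvalue. If one does not ask for rates, a much more common kind of multiplicity suffices. Let $a$ be a homogeneous polynomial of degree $m\ge1$ on $\RR^d$ with values in the Hermitian matrices. We say that $a$ has a \emph{noncommutative crossing} if some $a(\xi_0)$ has a nonzero eigenvalue, with eigenprojection $\Pi$, such that the matrices
\[
\Pi\,\partial_ja(\xi_0)\,\Pi,\qquad j=1,\dots,d,
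\]
do not all commute.

\begin{thm}\label{thm:local}
Let $\Omega\subset\RR^d$ be open and let $H$ be any self-adjoint extension to $L^2(\Omega;\CC^\ell)$ of an operator $\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha$ on $C_c^\infty(\Omega;\CC^\ell)$. Assume that the $a_\alpha$ are locally bounded, and that they are continuous and Hermitian for $|\alpha|=m$. Let $Z$ be the set of $x\in\Omega$ at which $a(x,\xi):=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha$ has a noncommutative crossing.

If $0<\lambda_j\uparrow\infty$ and $\lambda_{j+1}/\lambda_j\to1$, then there is $f\in C_0(\Omega;\CC^\ell)\cap L^2$ such that
\[
\limsup_{j\to\infty}|E_{\lambda_j}f(x)|=\infty\qquad\text{for almost every }x\in Z.
\]
\end{thm}

This applies to Maxwell's equations in a biaxial crystal of any shape, and to the vibrations of almost every elastic material close to an isotropic one (Section \ref{sec:examples}).

Several ingredients come from earlier work. Lemma \ref{lem:angle} is a periodic form of the known example showing that the maximal Hilbert transform in $N$ directions can have $L^2$-norm of order $\log N$; see \cite{Dem10}. The tree in Section \ref{sec:trees} goes back to the divergent rearrangements of Haar series due to Olevskii and Ul'yanov (see \cite{Ole75,KS89}). Karagulyan placed such trees in frequency sectors \cite{Kar07} and used them to study Weyl multipliers for rearranged trigonometric series \cite{Kar20}. These papers are the closest to ours; an adaptation to curved regions is in \cite{GRSY20}. We obtain bounded functions from the complex Riesz products of Salem and Zygmund \cite{SZ47}, and the freezing of coefficients in Section \ref{sec:crossings} is in the spirit of the transplantation in \cite{KST82}. What we add is that these orderings of frequencies occur in the spectrum of a fixed differential operator.

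Our results leave two questions open. They say nothing about scalar operators, and in particular do not settle the convergence of spherical Fourier sums in $L^2$. Also, while (ii) is sharp for the maximal inequality, for almost everywhere convergence we only locate the critical exponent $\gamma$ in $[1,2]$.

\subsection*{Notation}
The torus $\TT^d=(\RR/2\pi\ZZ)^d$ and the unit circle carry normalised Haar measure. The \emph{spectrum} of a trigonometric polynomial is the support of its Fourier coefficients. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\eqsim Y$ if $X\lesssim Y\lesssim X$. In statements about $A$, constants and the meaning of `large' may depend on $\kappa$. Other dependencies are shown by subscripts.

\section{Preliminaries}

\subsection{Orthogonal series}
We recall the Rademacher--Menshov theorem (see \cite{KS89}) and its variational form (see \cite{LL12}). Both are proved by splitting intervals of indices into dyadic intervals and applying Pythagoras' theorem, so they hold for vector-valued functions.

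\begin{prop}\label{prop:RM}
Let $S$ be a measure space and let $h_1,h_2,\ldots\in L^2(S;\CC^\ell)$ be pairwise orthogonal.
\begin{enumerate}[(i)]
\item The pointwise $2$-variation of the sequence $(h_1+\dots+h_j)_{j=0}^J$ has $L^2$-norm $\lesssim\log(2J)\,(\sum_{j\le J}\|h_j\|_2^2)^{1/2}$.
\item We have $\|\sup_J|h_1+\dots+h_J|\,\|_2^2\lesssim\sum_j\log^2(2j)\,\|h_j\|_2^2$.
\end{enumerate}
\end{prop}

\subsection{Hermitian pencils}
Let $U$ and $V$ be Hermitian matrices. Rellich's theorem \cite[Section II.6]{Kato} says that there are orthonormal bases $(e_i(s))_i$ and real numbers $\beta_i(s)$, all real-analytic in $s\in\RR$, with $(U+sV)e_i(s)=\beta_i(s)e_i(s)$. The next fact is due to Motzkin and Taussky \cite{MT52}.

\begin{lem}\label{lem:MT}
If every $\beta_i$ is affine, then $U$ and $V$ commute.
\end{lem}

\begin{proof}
Comparing coefficients of $s^2$ in $\operatorname{tr}(U+sV)^2=\sum_i\beta_i(s)^2$ gives
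\[
\operatorname{tr}V^2=\sum_i\beta_i'(0)^2=\sum_i\langle Ve_i(0),e_i(0)\rangle^2.
\]
So $V$ is diagonal in the basis $(e_i(0))_i$, as is $U$.
\end{proof}

\section{Summation by angle}\label{sec:angle}

Let $\mathcal P_N$ be the space of scalar trigonometric polynomials on $\TT^2$ with spectrum in
\[
\Sigma_N:=\{\xi\in\ZZ^2:0<|\xi_1|\le N,\ |\xi_2|\le N\}.
\]
For $g\in\mathcal P_N$ and $s\in\RR$ put
\[
P_sg(x):=\sum_{\xi\in\Sigma_N,\ \xi_2/\xi_1\le s}\hat g(\xi)\ee^{i\xi\cdot x}.
\]
The following lemma realises these projections as spectral projections of $A$, at frequencies which are only polynomially large in $N$.

\begin{lem}\label{lem:transfer}
Let $N$ be a large integer, let $R\ge N^{21}$ be an integer, and let $g\in\mathcal P_N$. There is a trigonometric polynomial $f\colon\TT^3\to\CC^3$ with the following properties.
\begin{enumerate}[(i)]
\item Its spectrum lies in $\{n:n_3=R,\ |n|\le2R\}$, and it is a sum of eigenfunctions of $A$ with eigenvalues in $(R^2/2,2R^2)$.
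\item We have $\|f\|_2\le2\|g\|_2$ and $\|f\|_\infty\le2\|g\|_\infty$.
\item For every $s\in\RR$ there is $\lambda\in[R^2/2,2R^2]$ such that
\[
|E_\lambda f(x)|\ge|P_sg(N^6x_1,N^3x_2)|,\qquad x\in\TT^3.
\]
\end{enumerate}
\end{lem}

\begin{proof}
At the frequency $(\eta,R)$, with $\eta\in\ZZ^2$, the symbol of $A$ is
\[
(R^2+|\eta|^2)I+\kappa R\,(J(\eta)+K),
\]
where
\[
J(\eta):=\begin{pmatrix}0&0&-\eta_2\\0&0&\eta_1\\-\eta_2&\eta_1&0\end{pmatrix},\qquad
K:=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
For $\xi\in\Sigma_N$ take $\eta=\eta(\xi):=(N^6\xi_1,N^3\xi_2)$ and $t=t(\xi):=\eta_2/\eta_1$. Then
\[
N^6\le|\eta|\le2N^7,\qquad |t|\le N^{-2}.
\]
The matrix $J(\eta)$ has eigenvalues $0$ and $\pm|\eta|$, and its kernel is spanned by the unit vector $e:=(1,t,0)/\sqrt{1+t^2}$.

Since $\|K\|=1$, the matrix $J(\eta)+K$ has an eigenvalue $\mu\in[-1,1]$. A corresponding real unit eigenvector $v$ satisfies $|J(\eta)v|\le2$, so after a change of sign $v=e+O(N^{-6})$. From $\mu\langle v,e\rangle=\langle Kv,e\rangle$ we get
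\[
\mu=\langle Ke,e\rangle+O(N^{-6})=\varphi(t)+O(N^{-6}),\qquad\varphi(t):=\frac{2t}{1+t^2}.
\]
Let $v_\xi$ be the multiple of $v$ with first coordinate $1$. Then
\begin{equation}\label{eq:vxi}
|v_\xi-(1,0,0)|\le2N^{-2}.
\end{equation}
As $|\eta|^2/(\kappa R)\le N^{-6}$ for large $N$, the function $v_\xi\ee^{i(\eta,R)\cdot x}$ is an eigenfunction of $A$ with eigenvalue
\[
\lambda_\xi=R^2+\kappa R\bigl(\varphi(t(\xi))+O(N^{-6})\bigr).
\]

Distinct slopes of points of $\Sigma_N$ differ by at least $N^{-2}$, so the corresponding values of $t$ differ by at least $N^{-5}$. Since $\varphi'\ge1$ near $0$, it follows that
\begin{equation}\label{eq:order}
\xi_2/\xi_1<\xi_2'/\xi_1'\quad\Longrightarrow\quad\lambda_\xi<\lambda_{\xi'}.
\end{equation}
Now define
\[
f(x):=\sum_{\xi\in\Sigma_N}\hat g(\xi)\,v_\xi\,\ee^{i(\eta(\xi),R)\cdot x}.
\]
Property (i) is clear. Property (ii) follows from \eqref{eq:vxi} and $\sum_\xi|\hat g(\xi)|\le3N\|g\|_2$. By \eqref{eq:order}, for each $s$ there is $\lambda\in[R^2/2,2R^2]$ such that $\lambda_\xi\le\lambda$ exactly when $\xi_2/\xi_1\le s$. The first coordinate of $E_\lambda f(x)$ is then $\ee^{iRx_3}P_sg(N^6x_1,N^3x_2)$, which gives (iii).
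\end{proof}

\begin{lem}\label{lem:angle}
For every large $N$ there is a nonzero $g\in\mathcal P_N$ with
\[
\Bigl\|\sup_s|P_sg|\Bigr\|_2\gtrsim\log N\,\|g\|_2.
\]
\end{lem}

\begin{proof}
Let
\[
g(x):=\sum_{p=1}^N\frac1p\sum_{q=0}^p\ee^{i(px_1+qx_2)},
\]
so that $\|g\|_2^2\lesssim\log N$. Suppose that $N^{-1/4}\le x_2\le1$ and $x_1=-sx_2$ with $s\in[\frac12,1]$. Summing the geometric series in $q$ gives
\[
2i\sin(x_2/2)\,P_sg(x)=\sum_{p=1}^N\frac{\ee^{i(\lfloor sp\rfloor-sp+1/2)x_2}}{p}-\ee^{-ix_2/2}\sum_{p=1}^N\frac{\ee^{ipx_1}}p.
\]
The first sum has real part at least $\cos(\frac12)\log N\ge\frac78\log N$. In the second we estimate the terms with $p\le1/|x_1|$ trivially and sum the rest by parts. Its modulus is at most
\[
\log(1/|x_1|)+O(1)\le\tfrac14\log N+O(1).
\]
Thus $|P_sg(x)|\ge\log N/(2x_2)$ for large $N$. Integrating first in $x_1\in[-x_2,-x_2/2]$ yields
\[
\Bigl\|\sup_s|P_sg|\Bigr\|_2^2\gtrsim\log^2N\int_{N^{-1/4}}^1\frac{\dd x_2}{x_2}\gtrsim\log^3N.\qedhere
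\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
The eigenvalues of the symbol of $A$ at $n\in\ZZ^3$ lie between $\frac12|n|^2-|n|$ and $\frac32|n|^2+|n|$. So $A$ has $O(\Lambda^{3/2})$ eigenvalues in $[-\Lambda,\Lambda]$. Moreover, if an orthonormal basis of plane wave eigenfunctions is listed by increasing modulus of the eigenvalue, those of frequency $n$ have index $O(1+|n|^3)$. Proposition \ref{prop:RM} now gives the upper bound in (i) and sufficiency in (ii).

For the converse, let $R$ be a large integer and put $N:=\lfloor R^{1/21}\rfloor$. Apply Lemma \ref{lem:transfer} to the polynomial of Lemma \ref{lem:angle}. The map $x\mapsto(N^6x_1,N^3x_2)$ from $\TT^3$ to $\TT^2$ preserves measure, so we obtain a nonzero $f$ with spectrum in $\{|n|\le2R\}$ and
\[
\Bigl\|\sup_{\lambda\le2R^2}|E_\lambda f|\Bigr\|_2\gtrsim\log R\,\|f\|_2.
\]
The estimate in (ii) therefore forces $w(2R)\gtrsim\log^2R$. Since $C_r^\Lambda f\ge\sup_{\lambda\le\Lambda}|E_\lambda f|$, the choice $R=\lfloor\sqrt{\Lambda/2}\rfloor$ gives the lower bound in (i) for large $\Lambda$. For bounded $\Lambda$ it suffices to test on a constant function.
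\end{proof}

\begin{rmk}
The first order term in \eqref{eq:A} can be traded for an extra variable. Replacing both entries $1$ by $D_4$, and $\Delta$ by the Laplacian of $\TT^4$, gives a homogeneous elliptic system. It acts as $A+I$ on frequencies with $n_4=1$, so Theorem \ref{thm:main} holds for it too.
\end{rmk}

\section{Trees of trigonometric polynomials}\label{sec:trees}

The maximal function in Lemma \ref{lem:angle} is large only on a small set. For divergence almost everywhere we need bounded functions whose partial sums are large on most of the torus.

Fix a large integer $k$, put $M:=k^3$, and let $k^{-1}\le\eps\le k^{-1/2}$. A word in the letters $\pm1$ is a \emph{node} if its length is less than $k$, and a \emph{leaf} if its length is $k$. The empty word is a node. We write $|\sigma|$ for the length of $\sigma$ and $\sigma|j$ for its prefix of length $j$. Put
\[
t_\sigma:=1+\sum_{j=1}^{|\sigma|}\sigma_j4^{-j}\in\bigl(\tfrac23,\tfrac43\bigr).
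\]
By considering the first place where the words differ, or where the shorter one ends, we see that
\begin{equation}\label{eq:sep}
|t_\omega-t_\sigma|\ge\tfrac16\,4^{-|\sigma|}\qquad\text{for every leaf $\omega$ and node $\sigma$}.
\end{equation}
Moreover $t_{\omega|j}<t_\omega$ if and only if $\omega_{j+1}=1$.

Call a family $\zeta_\sigma\in\ZZ^d$, indexed by the nodes, \emph{admissible} if $\sum_{j<k}n_j\zeta_{\omega|j}\ne0$ for every leaf $\omega$ and all integers $|n_j|\le3M$ which are not all zero.

Let $p_\pm$ be the Fej\'er means of degree $M$ of the indicators of $\{\pm\im z>0\}$ on the unit circle. Then $p_\pm\ge0$, $p_++p_-=1$, and
\begin{equation}\label{eq:fejer}
\int p_+(z)\im z=\frac{M}{\pi(M+1)}\ge\frac14,\qquad\int p_+p_-\lesssim\frac{\log M}M\lesssim k^{-2}.
\end{equation}
Given an admissible family, let $z_\sigma(x):=\ee^{i\zeta_\sigma\cdot x}$ and define
\[
\chi_\sigma:=\prod_{j<|\sigma|}p_{\sigma_{j+1}}(z_{\sigma|j}),\qquad
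\pi_\sigma:=\prod_{j<|\sigma|}\bigl(1+\eps(z_{\sigma|j}-\bar z_{\sigma|j})\bigr)
\]
for nodes and leaves. For nodes put $F_\sigma^\pm:=\pm\eps\chi_\sigma\pi_\sigma z_\sigma^{\pm1}$. Every frequency of $F^\pm_\sigma$ has the form
\begin{equation}\label{eq:spec}
\pm\zeta_\sigma+\sum_{j<|\sigma|}n_j\zeta_{\sigma|j},\qquad|n_j|\le2M.
\end{equation}
Finally, with sums taken over nodes and with $\omega$ a leaf, set
\[
F:=\sum_\sigma(F^+_\sigma+F^-_\sigma),\qquad S_\omega^\pm:=\sum_{\sigma:\,t_\sigma<t_\omega}F^\pm_\sigma.
\]

\begin{prop}\label{prop:tree}
We have $\|F\|_\infty\le9$. Outside a subset of $\TT^d$ of measure $O(\eps\sqrt k)$, for every $x$ there is a leaf $\omega$ with
\[
\im S_\omega^+(x)\ge\eps k/8\qquad\text{and}\qquad\im S^-_\omega(x)\ge\eps k/8.
\]
The implicit constant is absolute.
\end{prop}

\begin{proof}
For each $j\leq k$ the functions $\chi_\sigma$ with $|\sigma|=j$ form a partition of unity, and $|\pi_\sigma|\le(1+4\eps^2)^{k/2}\le\ee^2$. The sum of $\chi_\tau\pi_\tau$ over the two children $\tau$ of a node $\sigma$ equals $\chi_\sigma\pi_\sigma+F_\sigma^++F_\sigma^-$. Hence $1+F=\sum_\omega\chi_\omega\pi_\omega$, and $|F|\le1+\ee^2\le9$.

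Give the set of pairs $(x,\omega)$ the probability measure $\PP$ with density $\chi_\omega(x)$. Its first marginal is Haar measure. Write $Z_j:=z_{\omega|j}(x)$. If each $g_j(\cdot,\pm1)$ is a trigonometric polynomial of degree at most $2M$, then by admissibility
\begin{equation}\label{eq:factor}
\EE\prod_{j<k}g_j(Z_j,\omega_{j+1})=\prod_{j<k}\int\bigl(p_+\,g_j(\cdot,1)+p_-\,g_j(\cdot,-1)\bigr).
\end{equation}
In particular the summands of
\[
Y:=\sum_{j<k}\ind_{\{\omega_{j+1}=1\}}\im Z_j
\]
are uncorrelated. By \eqref{eq:fejer} we have $\EE Y\ge k/4$, and $Y$ has variance at most $k$.

Separate the prefixes of $\omega$ from the other nodes in $S_\omega^\pm$. Since $\im(-\bar z)=\im z$, we obtain for both signs
\[
\bigl|\eps^{-1}\im S^\pm_\omega-Y\bigr|\le W:=\sum_{j<k}|\pi_{\omega|j}-1|+\ee^2\sum_{j<k}(1-\chi_{\omega|j}).
\]
By \eqref{eq:factor} and \eqref{eq:fejer},
\[
\EE|\pi_{\omega|j}-1|^2=(1+2\eps^2)^j-1\lesssim k\eps^2,\qquad
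\EE(1-\chi_{\omega|j})\le\sum_{i<j}\EE\,p_{-\omega_{i+1}}(Z_i)\lesssim\frac1k.
\]
Thus $\EE W\lesssim\eps k^{3/2}$. The inequalities of Chebyshev and Markov give
\[
\PP(Y<3k/16)+\PP(W>k/16)\lesssim k^{-1}+\eps\sqrt k\lesssim\eps\sqrt k.
\]
If no leaf works for $x$, then every pair $(x,\omega)$ belongs to one of these two events. This bounds the measure of the set of such $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take $d=2$, $b:=k^4$ and
\[
\zeta_\sigma:=4^kb^{|\sigma|}(1,t_\sigma)\in\ZZ^2.
\]
The first coordinates show that this family is admissible. Let $\xi$ be of the form \eqref{eq:spec}. For large $k$ we have $|\xi_1|\ge\frac124^kb^{|\sigma|}$ and
\[
|\xi_2-t_\sigma\xi_1|\le4^k\sum_{j<|\sigma|}2Mb^j4^{-j}\le4^k\cdot4M\,(b/4)^{|\sigma|-1}.
\]
Therefore $|\xi_2/\xi_1-t_\sigma|\le32k^{-1}4^{-|\sigma|}$. By \eqref{eq:sep} it follows that
\[
P_{t_\omega}F=S_\omega^++S^-_\omega\qquad\text{for every leaf }\omega.
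\]
Also $F\in\mathcal P_N$ with $N:=(4b)^k$.

For large $l$, make this construction with $k=2^l$ and $\eps=2^{-l/2}l^{-2}$. Let $f_l$ be obtained from $F$ by Lemma \ref{lem:transfer} with $R=R_l:=N^{21}$. Then $\|f_l\|_\infty\le18$ and $\log R_l\lesssim l2^l$, and the intervals $[R_l^2/2,2R_l^2]$ are pairwise disjoint. The series
\[
f:=\sum_{l\ge l_0}l^32^{-l/2}f_l
\]
converges uniformly, and for $\gamma\in[0,1)$
\[
\sum_n\log^\gamma(2+|n|)\,|\hat f(n)|^2\lesssim\sum_l l^62^{-l}(l2^l)^\gamma<\infty.
\]
By Proposition \ref{prop:tree}, outside a set of measure $O(l^{-2})$ we have
\[
\sup_{R_l^2/2\le\lambda\le2R_l^2}|E_\lambda f-E_{R_l^2/2}f|\ge l^32^{-l/2}\cdot\frac{\eps k}4=\frac l4.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Noncommutative crossings}\label{sec:crossings}

Throughout this section $H$, $Z$ and $(\lambda_j)$ are as in Theorem \ref{thm:local}. Near a noncommutative crossing, one eigenvalue of the symbol behaves like $q^2/p$ in suitable coordinates $(p,q)$. We place the tree along the level sets of this function.

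\begin{prop}\label{prop:cube}
Let $k$ be larger than an absolute constant and let $x_0\in Z$. For every sufficiently small cube $Q$ centred at $x_0$ there are $f_Q\in C_c^\infty(Q;\CC^\ell)$ and a measurable set $G_Q\subset Q$ such that $\|f_Q\|_\infty\le9$, $|Q\setminus G_Q|\le Ck^{-1/6}|Q|$, and
\[
\sup_{i,j}|(E_{\lambda_j}-E_{\lambda_i})f_Q|>k^{1/3}/10\qquad\text{on }G_Q.
\]
Here $C$ is an absolute constant.
\end{prop}

\begin{proof}
We choose parameters in the following order: $L$ large, $\delta$ small, $Q$ small, $R$ large.

\medskip
\textbf{Step 1: the pencil.}
Write $a(\xi):=a(x_0,\xi)$. Let $\xi_0$ and $\Pi$ be as in the definition of a noncommutative crossing, and let $\mu_0$ be the eigenvalue. Replacing $H$ by $-H$ does not change $E_\lambda$, so we may assume $\mu_0>0$. For $w\in\RR^d$ define
\[
B(w):=\sum_{j=1}^dw_j\,\Pi\,\partial_ja(\xi_0)\,\Pi,
\]
acting on the range of $\Pi$. Choose $u,v\in\RR^d$ such that $B(u)$ and $B(v)$ do not commute. By Lemma \ref{lem:MT} there are a non-affine analytic function $\beta$ and analytic unit vectors $e(s)$ with
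\[
B(u+sv)e(s)=\beta(s)e(s).
\]

Adding a multiple of $v$ to $u$, we may assume $\beta''(0)\ne0$. By Euler's identity $B(\xi_0)=m\mu_0I$, so by adding multiples of $\xi_0$ to $u$ and $v$ we may also assume $\beta(0)=\beta'(0)=0$. After multiplying $u$ and $v$ by a common nonzero number we have
\[
\beta(s)=s^2+O(s^3)\qquad\text{as }s\to0.
\]
These changes preserve noncommutativity, so $u\ne0$. In Steps 2 to 4 the constants in $O_k(\cdot)$ may also depend on these data.

\medskip
\textbf{Step 2: the frequencies.}
Let $\zeta_\sigma\in\ZZ^d$ be a lattice point nearest to
\[
L^{2|\sigma|+4}t_\sigma^{-1}u+L^{|\sigma|+3}v.
\]
The lengths of these vectors grow by a factor comparable to $L^2$ from each generation to the next, so the family is admissible for large $L$. Form $F$ and $S_\omega^\pm$ with $\eps:=k^{-2/3}$. The Fourier coefficients of all the $F^\pm_\sigma$ have total absolute sum $O_k(1)$.

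Let $w$ be a frequency of $F_\sigma^\pm$. By \eqref{eq:spec} we have $w=\pm(pu+qv)+O_k(1)$, where
\[
p=L^{2|\sigma|+4}t_\sigma^{-1}\bigl(1+O_k(L^{-1})\bigr),\qquad q=L^{|\sigma|+3}\bigl(1+O_k(L^{-1})\bigr).
\]
Put $s:=q/p=O_k(L^{-1})$. Then
\[
p\beta(s)=\frac{q^2}p\bigl(1+O_k(L^{-1})\bigr)=L^2t_\sigma+O_k(L),
\]
and hence $B(w)e(s)=\pm L^2t_\sigma e(s)+O_k(L)$.

Since $a(\xi_0)-\mu_0$ is invertible on $\ker\Pi$, there is a vector $y$ with
\[
(a(\xi_0)-\mu_0)y=-(I-\Pi)\sum_jw_j\,\partial_ja(\xi_0)e(s).
\]
Put $e_w:=e(s)+\delta y$ and $\nu_\sigma^\pm:=\mu_0\pm\delta L^2t_\sigma$. Expanding to first order in $\delta$, we find for all sufficiently small $\delta>0$ that
\begin{equation}\label{eq:quasi}
|e_w-e(0)|=O_k(L^{-1}),\qquad\bigl|\bigl(a(\xi_0+\delta w)-\nu^\pm_\sigma\bigr)e_w\bigr|=O_k(\delta L).
\end{equation}
There are only finitely many triples $(\sigma,\pm,w)$. Fix one $\delta$ which works for all of them and satisfies $\delta L^2\le\mu_0/4$.

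\medskip
\textbf{Step 3: quasimodes.}
Choose $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$ and $|\{\phi=1\}|\ge(1-k^{-1})|Q|$. Put
\[
\psi_w(x):=\phi(x)\,\ee^{iR(\xi_0+\delta w)\cdot x}e_w.
\]
The function $H\psi_w$ is supported in $Q$, and there
\[
R^{-m}H\psi_w=a(x,\xi_0+\delta w)\psi_w+o(1)
\]
uniformly as $R\to\infty$. By \eqref{eq:quasi} and the continuity of $a(\cdot,\xi)$, if $Q$ is small and then $R$ is large,
\begin{equation}\label{eq:quasiH}
\|(R^{-m}H-\nu^\pm_\sigma)\psi_w\|_2=O_k(\delta L)\,|Q|^{1/2}.
\end{equation}

Since $\lambda_{j+1}/\lambda_j\to1$, we can choose terms $\lambda_*$ and $\lambda_\omega$ of the sequence, depending on $R$, such that
\[
R^{-m}\lambda_*\to\mu_0,\qquad R^{-m}\lambda_\omega\to\mu_0+\delta L^2t_\omega\qquad\text{as }R\to\infty.
\]
Put $T_\omega:=E_{\lambda_\omega}-E_{\lambda_*}$. By \eqref{eq:sep}, for large $R$ every $\nu^\pm_\sigma$ has distance at least $\frac124^{-k}\delta L^2$ from each of $\pm R^{-m}\lambda_*$ and $\pm R^{-m}\lambda_\omega$. So \eqref{eq:quasiH} and the spectral theorem show that, up to an error of norm $O_k(L^{-1})|Q|^{1/2}$,
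\[
T_\omega\psi_w=\begin{cases}\psi_w&\text{if the sign is $+$ and }t_\sigma<t_\omega,\\0&\text{otherwise.}\end{cases}
\]

\medskip
\textbf{Step 4: conclusion.}
Define
\[
f_Q(x):=\phi(x)\,\ee^{iR\xi_0\cdot x}F(\delta Rx)\,e(0),
\]
so that $\|f_Q\|_\infty\le9$. Expand each $F^\pm_\sigma$ into exponentials and use Step 3 together with the first estimate in \eqref{eq:quasi}. This gives
\[
\sum_\omega\bigl\|T_\omega f_Q-\phi\,\ee^{iR\xi_0\cdot x}S^+_\omega(\delta Rx)e(0)\bigr\|_2^2=O_k(L^{-2})|Q|\le|Q|/k,
\]
provided that $L$ was chosen large enough. Thus all these errors are pointwise at most $1$ outside a set of measure $|Q|/k$.

The exceptional set of Proposition \ref{prop:tree} is periodic and has measure $O(k^{-1/6})$. So for large $R$ the points $x\in Q$ for which $\delta Rx$ is exceptional have measure $O(k^{-1/6})|Q|$, with an absolute constant. At every remaining point where $\phi=1$ we have
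\[
\max_\omega|T_\omega f_Q(x)|\ge k^{1/3}/8-1>k^{1/3}/10.\qedhere
\]
\end{proof}

The projections $E_\lambda$ are not local, so functions attached to different cubes could cancel each other. Random coefficients prevent this.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Exhaust $\Omega$ by an increasing sequence of relatively compact open sets $\Omega_l$, and put $\theta_l:=2^{-l}(1+|\Omega_l|)^{-1}$. Choose $k_l$ so large that
\[
Ck_l^{-1/6}|\Omega_l|\le2^{-l},\qquad2^{-l}\theta_lk_l^{1/3}/10\ge l.
\]
By Vitali's covering theorem there is a finite family $\mathcal Q_l$ of disjoint cubes in $\Omega_l$, to each of which Proposition \ref{prop:cube} applies with $k=k_l$, covering $Z\cap\Omega_l$ up to a set of outer measure $2^{-l}$. Denote the resulting functions by $f_{l,Q}$, and let $G_l$ be the union of the resulting sets $G_Q$. By the Borel--Cantelli lemma almost every point of $Z$ lies in $G:=\liminf_lG_l$.

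Let $\alpha_{l,Q}$ be independent and uniformly distributed on $[0,1]$, and set
\[
f:=\sum_l\theta_l\sum_{Q\in\mathcal Q_l}\alpha_{l,Q}f_{l,Q}.
\]
The series over $l$ converges absolutely in $C_0$ and in $L^2$, uniformly in the coefficients. Hence the corresponding series for $E_{\lambda_j}f(x)$ converges almost everywhere on the product of $\Omega$ and the probability space, and defines a jointly measurable function.

For $x\in G_l$, pick $Q\in\mathcal Q_l$ and $i,j$ such that
\[
h:=\theta_l(E_{\lambda_j}-E_{\lambda_i})f_{l,Q}(x)\qquad\text{satisfies}\qquad|h|\ge2^ll.
\]
Then $(E_{\lambda_j}-E_{\lambda_i})f(x)=\alpha_{l,Q}h+h'$, where $h'$ does not depend on $\alpha_{l,Q}$. This vector has length less than $l$ with probability at most $2^{1-l}$. Therefore, for almost every $x\in G_l$,
\[
\PP\Bigl(\sup_j|E_{\lambda_j}f(x)|<l/2\Bigr)\le2^{1-l}.
\]
So for almost every $x\in G$ the supremum is almost surely infinite. By Fubini's theorem, for some choice of the coefficients it is infinite almost everywhere on $G$. Each $E_{\lambda_j}f$ is finite almost everywhere, so the upper limit is infinite too.
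\end{proof}

\begin{rmk}
Since $B(\xi_0)$ is a multiple of the identity, noncommutative crossings can occur only when $d\ge3$ and $\ell\ge2$. Both bounds are attained by
\[
|\xi|^2I+\kappa\xi_3\begin{pmatrix}\xi_1&\xi_2\\\xi_2&-\xi_1\end{pmatrix},\qquad\xi_0=(0,0,1).
\]
\end{rmk}

\section{Crystal optics and elasticity}\label{sec:examples}

We check the hypothesis of Theorem \ref{thm:local} for some classical systems. In each case $Z=\Omega$, for every open $\Omega\subset\RR^3$ and every self-adjoint realisation. We keep the notation $B(\cdot)$ from Section \ref{sec:crossings}, and write $e_1,e_2,e_3$ for the standard basis.

\begin{example}[Biaxial crystals]
Consider the Maxwell operator $\curl\,\eta\,\curl$, where the inverse permittivity $\eta=\diag(\eta_1,\eta_2,\eta_3)$ satisfies $\eta_1>\eta_2>\eta_3>0$. With
\[
p,q:=\sqrt{\eta_1-\eta_2}\,e_1\pm\sqrt{\eta_2-\eta_3}\,e_3
\]
we have $\eta=\eta_2I+\frac12(pq^T+qp^T)$. So for real $y$ the symbol satisfies
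\[
\langle a(\xi)y,y\rangle=\eta_2|\xi\times y|^2+\langle p\times\xi,y\rangle\langle q\times\xi,y\rangle.
\]
At $\xi_0=p$ the eigenvalue $\eta_2|p|^2$ has eigenspace $p^\perp$, and for $w,y\in p^\perp$
\[
\langle B(w)y,y\rangle=\langle p\times w,y\rangle\langle q\times p,y\rangle.
\]
The vector $h:=q\times p$ is nonzero, and $p\times w$ ranges over $p^\perp$. Thus the matrices $B(w)$ include $hh^T$ and $hh'^T+h'h^T$, where $h'\in p^\perp$ is nonzero and orthogonal to $h$. These do not commute.
\end{example}

\begin{example}[Cubic crystals]
The elasticity operator of a cubic crystal has symbol
\[
a(\xi)=c_{44}|\xi|^2I+(c_{12}+c_{44})\xi\xi^T+\rho\diag(\xi_1^2,\xi_2^2,\xi_3^2),
\]
where $\rho:=c_{11}-c_{12}-2c_{44}$. Assume that it is positive definite for $\xi\neq0$, that the material is not isotropic ($\rho\ne0$), and that the system does not decouple ($c_{12}+c_{44}\ne0$). At $\xi_0=(1,1,1)$ the plane $\xi_0^\perp$ is an eigenspace, and
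\[
B(e_j)=2c_{44}I+2\rho\,(\Pi e_j)(\Pi e_j)^T.
\]
The vectors $\Pi e_1$ and $\Pi e_2$ meet at an angle of $2\pi/3$, so $B(e_1)$ and $B(e_2)$ do not commute.
\end{example}

\begin{example}[Nearly isotropic materials]
An elastic material is described by a positive definite quadratic form $c$ on the real symmetric $3\times3$ matrices. Its symbol is given by $\langle a_c(\xi)y,y\rangle=c(\frac12(\xi y^T+y\xi^T))$. We claim that almost every $c$ in a neighbourhood of an isotropic form has a noncommutative crossing.

For $c$ close to isotropic, the largest eigenvalue of $a_c(\xi)$ is simple, with eigenvector nearly parallel to $\xi$. If the other two eigenvalues were distinct for all $\xi\in S^2$, projecting one of their eigenlines to $\xi^\perp$ would give a continuous tangent line field on $S^2$. No such field exists, so some $a_c(\xi_0)$ has a double eigenvalue $\mu_0>0$.

The real symmetric matrices of corank two form a manifold. Its tangent space at a matrix with kernel projection $\Pi$ is $\{X:\Pi X\Pi=0\}$. For $\xi\ne0$ the map $y\mapsto\xi y^T+y\xi^T$ is injective, so
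\[
(c,\xi,\mu)\mapsto a_c(\xi)-\mu I
\]
is a submersion. By parametric transversality \cite[Chapter 2]{GP74}, for almost every $c$ the map $(\xi,\mu)\mapsto a_c(\xi)-\mu I$ is transversal to this manifold. For such $c$, the matrices $B(w)$ and the identity span all real symmetric operators on the two-dimensional eigenspace. Hence the $B(w)$ cannot all commute.
\end{example}

\end{document}
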